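\documentclass[12pt]{article}
\usepackage{amsmath, latexsym, amsfonts, amssymb, amsthm}
\usepackage[left=2.4cm, right=2cm, top=2.5cm, bottom=2.5cm]{geometry}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\st}{\mathbf{s}}
\newcommand{\dd}{{\rm d}}
\newcommand{\pf}[1]{\noindent {\bf Proof#1:} }
\newcommand{\epf}{\hfill $\Box$ \medskip}

\begin{document}

\title{The fluctuations of the giant cluster for percolation on arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study Bernoulli bond percolation on arbitrary finite graphs, with arbitrary edge probabilities and vertex weights. We show that the fluctuations of the giant cluster have a L\'evy--It\^o decomposition: in the limit they are a Gaussian variable minus the compensated sum of the next largest clusters, and the two terms are independent. In particular, they are Gaussian whenever the second largest cluster is negligible, and Poisson limits for the cluster sizes produce stable and Luria--Delbr\"uck laws. The proof rests on a universal inequality: the variance of the total size of any family of clusters is at most an absolute constant times the expected sum of their squared sizes.
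\end{abstract}

\section{Introduction and main results}

Perform supercritical bond percolation on a large finite graph, and let $\Gamma_n$ be the size of the giant cluster. In the classical models $\Gamma_n$ is asymptotically normal. This was proved by Stepanov \cite{Ste} for the complete graph (see also \cite{BR, AEKP}), by Penrose \cite{Pen} for boxes of $\mathbb{Z}^d$, and by Barbour and R\"ollin \cite{BaR} for the configuration model.

Trees of logarithmic height behave differently. For a random recursive tree with $n$ vertices and $p_n = 1-c/\ln n$, Schweinsberg \cite{Sch} and Bertoin \cite{Be4} showed that $\Gamma_n$ fluctuates on the scale $n/\ln n$. The limit is an affine function of the continuous Luria--Delbr\"uck variable $\mathcal{Z}$, defined by
\[
\E(e^{i\theta \mathcal{Z}}) = \exp\left(-\frac{\pi}{2}|\theta| - i\theta \ln|\theta|\right), \qquad \theta \in \mathbb{R}.
\]
Berzunza \cite{Ber} found the same law for $b$-ary recursive trees and scale-free trees, and Berzunza, Cai and Holmgren \cite{BCH} for split trees. For regular trees, other infinitely divisible laws appear \cite{Be4, BCH}.

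In these trees the next largest clusters also have size of order $n/\ln n$, and they converge to the atoms of a Poisson measure \cite{Be2, Be1, BH}. Bertoin \cite[Section 2.3(b)]{Be4} observed that, for recursive trees, a formal summation of these atoms gives the right fluctuations with the wrong centring. Our purpose is to show that, once the centring is corrected, this summation is valid on every graph. What it leaves out is always an independent Gaussian variable.

A {\em network} is a finite multigraph $(V,E)$ with a probability $p_e\in[0,1]$ on each edge and a weight $w_v \geq 0$ on each vertex. Each edge $e$ is open with probability $p_e$, independently of the others. Clusters are regarded as sets of vertices, $C_v$ is the cluster of $v$, and $w(C)=\sum_{v\in C}w_v$. The letter $K$ stands for absolute constants, which may change from line to line.

Consider a sequence of networks, each with a root $o$, and numbers $a_n>0$. Set
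\[
\Gamma_n = w(C_o), \qquad \Xi_n = \sum_{C \not\ni o,\ w(C)>0}\delta_{w(C)/a_n}, \qquad \Lambda_n = \E\,\Xi_n ,
\]
where the sum runs over clusters. Write $\Rightarrow$ for convergence in law. We use two conditions.
\begin{itemize}
\item[(A)] $\Xi_n \Rightarrow \Xi$ for the vague topology on $(0,\infty]$, where $\Xi$ has no atom at $\infty$.
\item[(B)] $\sup_n \int_{(0,1)} x^2 \Lambda_n(\dd x)<\infty$.
\end{itemize}
We shall see that under (A) the measure $\Lambda=\E\,\Xi$ is finite on compact subsets of $(0,\infty)$. Multiplying $a_n$ by a constant, we may and do assume that $\Lambda(\{1\})=0$.

\begin{theorem}\label{teo1}
Assume {\rm (A)} and {\rm (B)}, and set $b_n = w(V_n)-a_n\int_{(0,1)}x\,\Lambda_n(\dd x)$. Then
\[
\Sigma = \lim_{\varepsilon\to0}\left(\int_{[\varepsilon,\infty)}x\,\Xi(\dd x)-\int_{[\varepsilon,1)}x\,\Lambda(\dd x)\right)
\]
exists in probability, and every subsequence has a further subsequence along which
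\[
\left(\frac{\Gamma_n-b_n}{a_n},\ \Xi_n\right)\Rightarrow(\sigma\mathcal{N}-\Sigma,\ \Xi).
\]
Here $\mathcal{N}$ is a standard normal variable independent of $\Xi$, and $\sigma\geq0$ is a constant with
\begin{equation}\label{sig}
\sigma^2\leq K\lim_{\varepsilon\to0}\limsup_{n\to\infty}\int_{(0,\varepsilon)}x^2\Lambda_n(\dd x).
\end{equation}
Conversely, assume {\rm (A)} and $\inf_{n,v}\Pb(v\in C_o)>0$. If $(\Gamma_n-b_n')/a_n$ is tight for some constants $b_n'$, then {\rm (B)} holds.
\end{theorem}

We stress that nothing is assumed about the geometry of the graphs, and that $\Xi$ need not be Poisson. Theorem \ref{teo1} rests on two estimates which hold in every network. The first says that clusters never fluctuate much more than they would if they formed a Poisson process.

\begin{theorem}\label{teo2}
For every network and every family $\mathcal{A}$ of subsets of $V$,
\[
\Var\Big(\sum_{C\in\mathcal{A}}w(C)\Big)\leq K\,\E\sum_{C\in\mathcal{A}}w(C)^2 ,
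\]
where the sums run over the clusters that belong to $\mathcal{A}$. In particular,
\[
\Var\, w(C_o)\leq K\,\E\sum_{C\not\ni o}w(C)^2 .
\]
\end{theorem}

The last sum is the truncated susceptibility, summed over the vertices. If $\Pb(v\in C_o)\geq\theta$ for all $v$, the reverse inequality holds with constant $\theta$; see (\ref{lower}). The second estimate says that small clusters are always Gaussian.

\begin{theorem}\label{teo3}
In a rooted network, let $X$ be the total weight of the clusters that do not contain $o$ and have weight less than $\ell$. If $\sigma^2=\Var X>0$, then the Wasserstein distance between $(X-\E X)/\sigma$ and $\mathcal{N}$ is at most $K(\ell/\sigma)^{1/8}$.
\end{theorem}

Neither bound involves the number of vertices or the degrees. This matters for Theorem \ref{teo1}, where $\ell/a_n$ has to tend to $0$ arbitrarily slowly. Both bounds are false for site percolation, since closing the centre of a star creates many singletons at once.

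The approaches of \cite{Sch, Be4, Ber, BCH} use the Bolthausen--Sznitman coalescent, the splitting property, Yule processes with rare mutations, or the independence of disjoint subtrees. None of these is available here. Our results are closer in kind to other statements valid on all graphs. Among these are Hutchcroft's tightness theorem for the largest cluster \cite{Hut}, the theorem of Gladkov and Zimin \cite{GZ} that bond percolation cannot simulate site percolation, and the recently proved Kozma--Nitzan inequality (see \cite{Gou}), which we do not use.

The reason behind Theorem \ref{teo2} is that an edge touches at most two clusters. If each cluster depended on a fixed set of edges, we would be in the setting of Finner's inequality \cite{Fin}. The difficulty is that these sets are random. We overcome it by replacing each isolated cluster with a relaxed version, which is much more likely and has a correspondingly smaller weight. We borrow the step-by-step coupling from Marton \cite{Mar}, a bound on important cuts from the theory of algorithms \cite{Marx, CLL, Cyg}, and the decomposition of a tree into pieces from \cite{Hut}. For Theorem \ref{teo3} we use Stein's method with size-biasing \cite{CGS}.

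The rest of the paper is arranged as follows. Section \ref{sec2} deals with isolated clusters and proves Theorem \ref{teo2}. Section \ref{sec3} proves Theorem \ref{teo3}, and Section \ref{sec4} proves Theorem \ref{teo1}. In Section \ref{sec5} we deduce criteria for Gaussian, stable and Luria--Delbr\"uck limits.

\section{Clusters isolated from a set of terminals}\label{sec2}

The main result of this section is the following covariance estimate.

\begin{proposition}\label{pro1}
There is an absolute constant $\gamma>0$ with the following property. Let $0<\ell\leq a$, and let $F=\sum_C\varphi(C)$ and $H=\sum_C\psi(C)$ be sums over clusters, where
\[
0\leq\varphi(C)\leq w(C)\one_{\{w(C)\leq a\}},\qquad |\psi(C)|\leq w(C)\one_{\{w(C)\leq\ell\}}.
\]
Then for every integer $j\geq1$,
\begin{equation}\label{cov}
|\Cov(F,H)|\leq K\left(j\sqrt{a\ell}\;\E F+2^{-\gamma j}\sqrt{a\,\E F\;\Var H}\right).
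\end{equation}
In particular, taking $H=F$, $\ell=a$ and $j=1$,
\begin{equation}\label{var}
\Var F\leq Ka\,\E F.
\end{equation}
\end{proposition}

We begin with some reductions. By scaling, $a=1$, and by continuity every $p_e$ is a dyadic rational in $(0,1)$. To each $v\in V$ with $w_v>0$ we attach a new vertex $v^*$, called a {\em terminal}, by a pendant edge. This edge is closed with a dyadic probability lying in $[e^{-2w_v},e^{-w_v}]$.

Putting an edge of probability $1/2$ in series or in parallel turns $p$ into $p/2$ or $(1+p)/2$. So we may replace every edge by a series-parallel network in which {\em all edges are open with probability $1/2$}. The new vertices have weight $0$. The variables $F$ and $H$ are computed from the traces of the clusters on $V$, and do not depend on the pendant networks.

For $C\subset V$ with $w(C)\leq1$, let $\pi_1(C)$ be the probability that exactly one $v\in C$ is joined to $v^*$. Then $\pi_1(C)\geq e^{-2w(C)}\sum_{v\in C}(e^{w_v}-1)\geq e^{-2}w(C)$. For a terminal $b$, put
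\[
f_b=e^{-2}\,\frac{\varphi(C_b\cap V)}{\pi_1(C_b\cap V)}\,\one_{\{C_b\text{ contains no other terminal}\}}\in[0,1],
\]
with $f_b=0$ when $\varphi$ vanishes, and let $F_0=\sum_bf_b$. Averaging over the pendant networks gives
\begin{equation}\label{red}
\E F=e^2\,\E F_0,\qquad\Cov(F,H)=e^2\,\Cov(F_0,H).
\end{equation}

\subsection{The effect of isolating a cluster}

Fix a terminal $b=v^*$ with $w_v\leq1$; for the other terminals $f_b=0$. Let $T'$ be the set of terminals other than $b$, and let $U$ be the union of their clusters.

The {\em exploration} from $b$ starts with $S=\{b\}$. At step $t$ it examines the first unexamined edge $e_t$ that joins $S$ to a vertex $u_t\notin S$, in some fixed order, and adds $u_t$ to $S$ if $e_t$ is open. It {\em fails} as soon as $S$ meets $T'$, and it {\em succeeds} if it runs out of edges before that. Let $I$ be the event of success and $(\mathcal{F}_t)$ the natural filtration. Set $\eta_t=1$ if $e_t$ is closed, $\eta_t=-1$ otherwise, and $\xi_t=\one_{\{u_t\in U\}}$. On $I$, $\xi_t=1$ forces $\eta_t=1$.

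A {\em state} $\st$ is the history of an exploration that has not yet failed, and $\Pb_\st$ is the conditional law given $\st$. We count the steps from $\st$, and write $S_t$ for the current set. A {\em tilt} is a law $\nu$ whose density with respect to $\Pb_\st$ depends only on the run of the exploration and vanishes outside $I$. Let $\Ent(\nu)$ be its relative entropy with respect to $\Pb_\st$, and let $\beta_t=\E_\nu[\eta_t\,|\,\mathcal{F}_{t-1}]$. The chain rule with Pinsker's inequality, and the variational formula for entropy, give
\begin{equation}\label{ent}
\E_\nu\sum_t\beta_t^2\leq2\,\Ent(\nu),\qquad\E_\nu Z\leq\Ent(\nu)+\ln\E_\st[\one_Ie^Z]
\end{equation}
for every random variable $Z$.

Call a function $G$ of the configuration {\em $y$-local} if it is determined by the edges that touch $U$, and if changing one edge changes it by at most $y$. Finally, set
\[
\chi_t=\E_\st\left[w(C_{u_t})\one_{\{w(C_{u_t})\leq\ell,\ C_{u_t}\cap S_{t-1}=\emptyset\}}\;\middle|\;\mathcal{F}_{t-1},\ \eta_t=1\right].
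\]

\begin{lemma}\label{lema1}
For every tilt $\nu$ and every $y$-local function $G$,
\begin{itemize}
\item[i)] $|\E_\nu G-\E_\st G|\leq4y\,\Ent(\nu)$;
\item[ii)] $\E_\nu\sum_t\chi_t^2\leq K\ell\,(1+\Ent(\nu))$;
\item[iii)] $|\E_\nu H-\E_\st H|\leq K\sqrt{\ell}\,(1+\Ent(\nu))$.
\end{itemize}
Parts i) and ii) also hold for the exploration started from a set $V'$ in the graph with $C$ deleted, where $C$ is a connected set containing $b$ and no other terminal, and $V'$ consists of neighbours of $C$ outside $T'$.
\end{lemma}

\pf{} The arguments for i) and ii) cover both situations.

i) Sample $\omega$ from $\nu$, and define $\tilde\omega$ by changing some of the examined edges. If $\eta_t$ has the sign of $\beta_t$, we flip $e_t$ with probability $|\beta_t|/(1+|\beta_t|)$. Then $\tilde\omega$ has law $\Pb_\st$. Among the edges touching $U(\omega)$, the two configurations differ only at flipped edges with $\xi_t=1$. Hence, with $z_t=\beta_t^+$,
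\[
|\E_\nu G-\E_\st G|\leq y\,\E_\nu\sum_tz_t\xi_t=y\,\E_\nu\sum_tz_t\eta_t-y\,\E_\nu\sum_tz_t\eta_t(1-\xi_t).
\]
The first expectation on the right equals $\E_\nu\sum z_t^2\leq2\,\Ent(\nu)$. For the second, condition on $U$ under $\Pb_\st(\,\cdot\,|I)$. Then $\xi_t$ becomes predictable, and the edges not touching $U$ remain independent and fair. Therefore
\[
\E_\st\Big[\one_I\exp\Big(-\sum_tz_t\eta_t(1-\xi_t)-\tfrac12\sum_tz_t^2\Big)\Big]\leq1.
\]
By (\ref{ent}), $-\E_\nu\sum z_t\eta_t(1-\xi_t)\leq2\,\Ent(\nu)$, which proves i).

ii) Let $W$ be the weight of the vertices added to $S_0$ during the run, and let $Z=\one_Ie^{-W/\ell}$. Write $Z_t=\E_\st[Z|\mathcal{F}_t]=Z_{t-1}(1+\zeta_t\eta_t)$, with $\zeta_t\in[0,1]$.

Condition on $\mathcal{F}_{t-1}$ and $\eta_t=1$. Conditioning further on $C_{u_t}=A$, with $A$ disjoint from $S_{t-1}$, amounts to deleting $A$, and this can only increase the mean of $Z$. On this event, opening $e_t$ multiplies $Z$ by at most $e^{-w(A)/\ell}$. As $1-e^{-x}\geq x/2$ on $[0,1]$, we get $\zeta_t\geq\chi_t/(4\ell)$ whenever $Z_{t-1}>0$.

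Since $\frac12(\sqrt{1+\zeta}+\sqrt{1-\zeta})\leq1-\zeta^2/8$, the process $Z_t^{1/2}\exp(\frac18\sum_{s\leq t}\zeta_s^2)$ is a supermartingale. So (\ref{ent}) yields
\[
\E_\nu\sum_t\zeta_t^2\leq8\,\Ent(\nu)+4\,\E_\nu W/\ell .
\]
Now consider a vertex $x\in V$, $x\neq v$, which is added during the run. Its pendant network was not examined before $x$ was reached. It has no influence on which vertices of $V$ are connected to $S_0$, and on $I$ it does not join $x$ to $x^*$. The latter has probability at most $e^{-w_x}$. Hence $\E_\st[\one_Ie^W]\leq e^{w_v}\leq e$, so $\E_\nu W\leq1+\Ent(\nu)$, and ii) follows.

iii) Let $\tilde H=H-\psi(C_v\cap V)$, so that $|H-\tilde H|\leq\ell$. If $e_t$ lies in a pendant network, it has no effect on $\tilde H$. Otherwise its endpoint in $S_{t-1}$ is joined to $v$. Opening $e_t$ then removes the term of $C_{u_t}$ from $\tilde H$, unless $u_t$ is already joined to $v$. So the martingale $\E_\st[\tilde H|\mathcal{F}_t]$ has increments $\eta_th_t$, with $h_t$ predictable and $|h_t|\leq\chi_t$. Thus $|\E_\nu\tilde H-\E_\st\tilde H|\leq\E_\nu\sum|\beta_t|\chi_t$. We conclude by the Cauchy--Schwarz inequality, (\ref{ent}) and ii). \epf

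\subsection{Relaxing the isolation}

Lemma \ref{lema1} does not suffice, because an isolated cluster may be very unlikely and the entropy is then large. We now allow a few open edges to leave the cluster.

For a vertex $x$, let $m_b(x,\omega)$ be the least number of open edges leaving a set that is connected by open edges and contains $b$ and $x$ but no other terminal. We put $m_b=\infty$ if there is no such set. For an edge $e$, let $\omega^0$ and $\omega^1$ be the configuration $\omega$ with $e$ closed and open, and set
\[
\Delta_b(e)=\sum_{x\in e}\left(8^{-m_b(x,\omega^0)}+8^{-m_b(x,\omega^1)}\right).
\]

\begin{lemma}\label{lema2}
For all $x$ and $\omega$ we have $\sum_b8^{-m_b(x,\omega)}\leq16$. Hence $\sum_b\Delta_b(e)\leq64$.
\end{lemma}

\pf{} Let $x$ and $z$ be distinct vertices of a multigraph, and consider the connected sets that contain $x$ but not $z$. Such a set is {\em important} if every strictly larger one has strictly more boundary edges. There are at most $4^k$ important sets with at most $k$ boundary edges \cite[Theorem 8.11]{Cyg}; see also \cite{Marx, CLL}.

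Apply this to the graph of open edges, with a new vertex $z$ joined to every terminal. If $m_b(x,\omega)\leq m$, then $b$ lies in a connected set containing $x$, but not $z$, with at most $m+1$ boundary edges. A maximal such set is important, and it contains at most $m+1$ terminals. So at most $(m+1)4^{m+1}$ terminals satisfy $m_b(x,\omega)\leq m$. Finally, $\sum_{m\geq0}(m+1)4^{m+1}8^{-m}=16$. \epf

\begin{lemma}\label{lema3}
Let $\vartheta=2^{-10}$, and let $\st$ be a state of the exploration from $b$ with $Q=\Pb_\st(I)=e^{-\lambda}>0$. There is a function $\Phi_\st\geq0$, determined by the edges touching $C_b$, such that $\E_\st\Phi_\st=1$ and:
\begin{itemize}
\item[i)] $\Phi_\st(\omega)\leq Q^{\vartheta-1}8^{-m_b(x,\omega)}$ for every $x\in S_0$;
\item[ii)] $|\Phi_\st(\omega^0)-\Phi_\st(\omega^1)|\leq Q^{\vartheta-1}\Delta_b(e)$ for every edge $e$ not examined in $\st$;
\item[iii)] $|\E_\st[\Phi_\st G]-\E_\st G|\leq13y\lambda$ for every $y$-local function $G$;
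\item[iv)] $|\E_\st[\Phi_\st H]-\E_\st H|\leq K\sqrt\ell\,(1+\lambda)$.
\end{itemize}
\end{lemma}

\pf{} Write $Q_t=\Pb_\st(I|\mathcal{F}_t)=Q_{t-1}(1+\alpha_t\eta_t)$, where $\alpha_t\in[0,1]$ is a function of the first $t-1$ steps. We take $\alpha_t=0$ if $Q_{t-1}=0$. Put $r_t=\alpha_t/32$.

We run a {\em lazy} exploration from $\st$. When $e_t$ is open, we {\em skip} it with probability $r_t$, which means that we record it as closed. Both the next edge and $\alpha_t$ are computed from the record. The law of the record $\varrho$ has density
\[
L=\prod_t(1+r_t\eta_t)
\]
with respect to the law of the ordinary run. Given $\varrho$, the edges recorded as closed were skipped independently, with probabilities $r_t/(1+r_t)$.

Next, each skipped edge is {\em discarded} with probability $1/8$, independently. Suppose that the record is a success, with final set $C$. Let $V'$ be the set of endpoints outside $C$ of the skipped edges that were not discarded. Let $B$ be the event that the record is a success and that $V'$ is not connected to $T'$ in the graph with $C$ deleted. We define
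\[
\Phi_\st(\omega)=\Pb_\st(B\,|\,\omega)/\Pb_\st(B).
\]
Let $N$ be the number of skipped edges whose endpoint outside $C$ is connected to $T'$ in the graph with $C$ deleted. Given $\omega$ and a successful lazy run, $B$ has probability $8^{-N}$.

\medskip
{\em The probability of $B$.} Averaging over the skips gives
\[
\Pb_\st(B)=\E_\st\Big[\one_I\prod_{t:\,\xi_t=1}(1+r_t/8)\prod_{t:\,\xi_t=0}(1+r_t\eta_t)\Big].
\]
Let $\E^I$ denote expectation under $\Pb_\st(\,\cdot\,|I)$. Under this law and given $\mathcal{F}_{t-1}$, the variable $\eta_t$ has mean $\alpha_t$. The event $\xi_t=1$ says that $e_t$ is closed and pivotal for $I$, so it has probability $\alpha_t$. Each of the two events $\{\xi_t=0,\ \eta_t=\pm1\}$ therefore has probability $(1-\alpha_t)/2$. By Jensen's inequality,
\[
\ln\frac{\Pb_\st(B)}{Q}\geq\E^I\sum_t\Big(\alpha_t\ln(1+r_t/8)+\frac{1-\alpha_t}{2}\ln(1-r_t^2)\Big)\geq\Big(\frac1{512}-\frac1{1024}\Big)\E^I\sum_t\alpha_t^2 .
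\]
On the other hand, $\lambda=\E^I\sum\ln(1+\alpha_t\eta_t)\leq\E^I\sum\alpha_t^2$. Thus
\begin{equation}\label{gain}
\Pb_\st(B)\geq Q^{1-\vartheta}.
\end{equation}

{\em Parts i) and ii).} Fix the coins that decide the skips. On a successful lazy run, let $A$ be the cluster of $b$ after the $N$ edges above have been closed. It contains $C$ and no other terminal, and at most $N$ open edges leave it. So $m_b(x,\omega)\leq N$ for every $x\in A$, and i) follows from (\ref{gain}).

If $e$ is examined, it is examined in both $\omega^0$ and $\omega^1$, and one of its endpoints lies in $A$ whenever the run succeeds. If $e$ is not examined, the two runs coincide. Then $N(\omega^1)\geq N(\omega^0)$, and the inequality can be strict only if an endpoint of $e$ lies in $A(\omega^0)$. In both cases $8^{-N}\one_{\{\text{success}\}}$ changes by at most $\Delta_b(e)$, which gives ii).

\medskip
{\em Two entropy bounds.} Let $\mu=\Pb_\st(\,\cdot\,|B)$, so that $\E_\st[\Phi_\st G]=\E_\mu G$. For $\alpha\in[0,1]$ and $r=\alpha/32$,
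\[
\tfrac12\sum_{\eta=\pm1}(1+r\eta)^2\sqrt{1+\alpha\eta}\leq(1+r^2)(1-\alpha^2/8)+\sqrt2\,r\alpha\leq1.
\]
Hence $Q_t^{1/2}\prod_{s\leq t}(1+r_s\eta_s)^2$ is a supermartingale for the ordinary run, and $\E_\st[\one_IL^2]\leq1$. The law of $\varrho$ under $\mu$ defines a tilt $\nu_1$ with density at most $L/\Pb_\st(B)$. By Jensen's inequality,
\begin{equation}\label{e1}
\Ent(\nu_1)\leq\ln\frac{\E_\mu L}{\Pb_\st(B)}\leq\ln\frac{\E_\st[\one_IL^2]}{\Pb_\st(B)^2}\leq2\lambda.
\end{equation}
Now condition under $\mu$ on $\varrho$ and on the skipped and discarded edges. The configuration off $C$ is then percolation conditioned on $V'$ not being connected to $T'$. This is a tilt $\nu_2$ for the exploration from $V'$ in the graph with $C$ deleted. Its entropy is $-\ln\Pb_\st(B|\varrho,V')$, so Jensen's inequality gives
\begin{equation}\label{e2}
\E_\mu\Ent(\nu_2)\leq-\ln\Pb_\st(B)\leq\lambda.
\end{equation}

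{\em Part iii).} Let $\omega^\circ$ be $\omega$ with all the skipped edges closed. Since $G$ is $y$-local, $|G(\omega)-G(\omega^\circ)|\leq yN$. Moreover $\E_\mu8^N\leq1/\Pb_\st(B)$, so $\E_\mu N\leq\lambda$. By Lemma \ref{lema1} i) for $\nu_2$ and (\ref{e2}), $\E_\mu G(\omega^\circ)$ is within $4y\lambda$ of $\E_{\nu_1}G$. By the same lemma for $\nu_1$ and (\ref{e1}), $\E_{\nu_1}G$ is within $8y\lambda$ of $\E_\st G$.

\medskip
{\em Part iv).} Reveal the coins and the {\em true} values of the edges, first along the lazy run and then along the exploration from $V'$. This determines $B$. By the chain rule, the conditional means $\beta_t$ of the true signs under $\mu$ satisfy $\E_\mu\sum\beta_t^2\leq2\lambda$.

Every examined edge has an endpoint joined to $b$, so the argument of Lemma \ref{lema1} iii) applies to the martingale of $\tilde H$ in this filtration. Skipped edges only enlarge the true cluster of $b$. Hence the increments are bounded by the quantities $\chi_t$ of the recorded run, and then by those of the run from $V'$. By Lemma \ref{lema1} ii), (\ref{e1}) and (\ref{e2}), the sum of their squares has $\mu$-mean at most $K\ell(1+\lambda)$. The Cauchy--Schwarz inequality gives iv). \epf

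\subsection{From one level to the next}

We can now prove Proposition \ref{pro1}. We interpolate between $F_0$ and its mean through functions that depend less and less on any single edge.

\medskip
\pf{ of Proposition \ref{pro1}} Let $R_t=\E[f_b|\mathcal{F}_t]$ along the exploration started from $\{b\}$. As the edges are fair, $R_t\leq2R_{t-1}$. Put $f_b^{(0)}=f_b$, and for $i\geq1$ define $f_b^{(i)}$ as follows.

If $R_0\geq2^{-i}$, let $f_b^{(i)}$ be the constant $R_0$. Otherwise, stop the exploration when $R_t\geq2^{-i}$ for the first time, or when it ends. With $\st$ the state and $R$ the value of the martingale at that time, let
\[
f_b^{(i)}=R\,\Phi_\st ,
\]
which is understood to be $0$ if $R=0$. If the exploration has ended, this is just $f_b$. In all cases $\E f_b^{(i)}=\E f_b$. Set $F_i=\sum_bf_b^{(i)}$, and note that $F_i$ is constant for large $i$.

Put $y_i=128\cdot2^{-\vartheta i}$. At the stopping state, $R\leq Q$ and $R<2^{1-i}$, so $RQ^{\vartheta-1}\leq R^\vartheta\leq y_i/64$. By Lemma \ref{lema3} i), a non-constant $f_b^{(i)}$ is at most $y_i$. Changing an edge $e$ changes $f_b^{(i)}$ by at most $y_i\Delta_b(e)/64$. This follows from Lemma \ref{lema3} i) if $e$ is examined before we stop, and from ii) if it is not. So Lemma \ref{lema2} shows that, for each $b$,
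\[
G_b^{(i)}=\sum_{k\neq b}f_k^{(i)}\quad\text{is $y_i$-local.}
\]
This also holds for $i=0$, as an edge affects at most two of the $f_k$.

We next claim that, for $j\geq0$ and every $y$-local $G$,
\begin{equation}\label{step}
\big|\E[(f_b-f_b^{(j)})G]\big|\leq Kjy\,\E f_b,\qquad\big|\E[(f_b-f_b^{(j)})H]\big|\leq Kj\sqrt\ell\;\E f_b .
\end{equation}
For $j\geq1$, condition on the stopping state $\st$, which is the initial state if $R_0\geq2^{-j}$. If the exploration has ended, there is nothing to prove. Otherwise $R\geq2^{-j}$. Then the tilt with density $f_b/R$ has entropy at most $j\ln2$, and also $\lambda\leq j\ln2$. By Lemmas \ref{lema1} and \ref{lema3}, both $\E_\st[f_bG]$ and $\E_\st[f_b^{(j)}G]$ are within $KjyR$ of $R\,\E_\st G$. The same holds for $H$, with $\sqrt\ell$ in place of $y$. Taking expectations proves (\ref{step}).

Now write
\[
\Cov(F_i-F_{i+1},F_i)=\sum_b\E\big[(f_b^{(i)}-f_b^{(i+1)})(f_b^{(i)}+G_b^{(i)})\big].
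\]
If $f_b^{(i)}$ is the constant $R_0$, so is $f_b^{(i+1)}$, and the term vanishes. Otherwise it is at most $y_i\E f_b+K(i+1)y_i\E f_b$, by (\ref{step}). Thus $s_i=(\Var F_i)^{1/2}$ satisfies $s_i^2\leq s_is_{i+1}+K(i+1)y_i\E F_0$, and so
\[
s_i\leq s_{i+1}+\sqrt{K(i+1)y_i\,\E F_0}.
\]
Summing over $i\geq j$ gives $s_j\leq K2^{-\gamma j}\sqrt{\E F_0}$, with $\gamma=\vartheta/4$. Finally, (\ref{step}) yields
\[
|\Cov(F_0,H)|\leq Kj\sqrt\ell\;\E F_0+s_j\sqrt{\Var H},
\]
and (\ref{cov}) follows from (\ref{red}). \epf

\pf{ of Theorem \ref{teo2}} For $k\in\mathbb{Z}$, let $X_k$ be the total weight of the clusters $C\in\mathcal{A}$ with $2^{k-1}<w(C)\leq2^k$, and let $v_k=2^k\E X_k$. Then $\sum v_k\leq2\,\E\sum_{C\in\mathcal{A}}w(C)^2$. By (\ref{var}), $\Var X_k\leq Kv_k$. By (\ref{cov}) with $j=d\geq1$,
\[
|\Cov(X_k,X_{k-d})|\leq K\big(d\,2^{-d/2}v_k+2^{-\gamma d}\sqrt{v_kv_{k-d}}\big).
\]
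Summing over $k$ and $d$ proves the first claim. The second follows because $w(C_o)=w(V)-\sum_{C\not\ni o}w(C)$. \epf

\section{The small clusters}\label{sec3}

We return to the original network, and fix a root $o$ and a number $\ell>0$. A cluster is {\em small} if it does not contain $o$ and has weight less than $\ell$. Otherwise it is {\em big}. The same words apply to its vertices.

For $S\subset V\setminus\{o\}$, let $\omega\setminus S$ be the configuration with the vertices of $S$ deleted. Let $X^S$ be $w(S)$ plus the total weight of the small clusters of $\omega\setminus S$. This variable decreases with $\omega$ and increases with $S$, and $X=X^\emptyset$. We write $\pi_S(C)$ for the probability that $C$ is a cluster of $\omega\setminus S$, and
\[
\mu_S(C)=w(C)\pi_S(C)\one_{\{C\text{ small}\}},\qquad d_S(C)=\E X^{S\cup C}-\E X^S\geq0.
\]
Given that $C$ is a small cluster of $\omega\setminus S$, the variable $X^S$ is distributed as $X^{S\cup C}$. Hence, for any function $g$,
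\begin{equation}\label{bias}
\Cov(X^S,g(X^S))=\sum_C\mu_S(C)\big(\E g(X^{S\cup C})-\E g(X^S)\big).
\end{equation}
In particular, $\Var X^S=\sum\mu_S(C)d_S(C)$. As $d_\emptyset(C)\geq\E\,w(C\cap C_o)$, we also obtain
\begin{equation}\label{lower}
\Var X\geq\min_v\Pb(v\in C_o)\;\E\sum_{C\text{ small}}w(C)^2 .
\end{equation}

Our first lemma says that few small clusters have a large effect when they are deleted.

\begin{lemma}\label{lema4}
For $x>0$, we have $\sum_C\mu_S(C)d_S(C)\one_{\{d_S(C)>x\}}\leq K\ell\,\Var(X^S)/x$.
\end{lemma}

\pf{} Let $F$ be the total weight of the small clusters $C$ of $\omega\setminus S$ with $d_S(C)>x$. The sum in the statement equals $u=\Cov(F,X^S)$, and $u\geq x\,\E F$. By (\ref{var}),
\[
u^2\leq K\ell\,\E F\,\Var X^S\leq K\ell\,u\,\Var(X^S)/x.
\]
\epf

We also need to control conditioning in the increasing direction.

\begin{lemma}\label{lema5}
For every $S$ and every vertex $u$ that is big with positive probability,
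\[
\E[X^S\,|\,u\text{ is big in }\omega]\geq\E X^S-3\ell .
\]
\end{lemma}

\pf{} Cap all the weights at $\ell$, and give the root weight $\ell$. A cluster is then big exactly when its weight is at least $\ell$.

A tree of weight at least $\ell$ splits into edge-disjoint subtrees, with each vertex allotted to one subtree containing it, so that each subtree receives a weight in $[\ell,3\ell)$. To see this, root the tree and take a deepest vertex $z$ whose descendants, including $z$, weigh at least $\ell$. If the subtrees of the children of $z$ weigh at least $\ell$ together, remove a minimal collection of them of weight at least $\ell$, connected through $z$. Otherwise remove $z$ with all its descendants. Repeat, and join the final remainder, of weight less than $\ell$, to the last piece removed.

Suppose that $u$ is big in $\omega$. If $C_u$ contains no big cluster of $\omega\setminus S$, the open edges of $C_u$ witness that $u$ is big, and closing them does not change $X^S$. Otherwise, follow an open path from $u$ until it first meets a big cluster of $\omega\setminus S$, at $u'$ say. Split a spanning tree of that cluster as above. The path and the piece to which $u'$ is allotted witness that $u$ is big. Closing their edges increases $X^S$ by at most $3\ell$.

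So on $\{u\text{ big}\}\cap\{X^S\leq t-3\ell\}$, the increasing events $\{u\text{ big}\}$ and $\{X^S\leq t\}$ occur disjointly. The BK inequality \cite{BK} gives $\Pb(X^S\leq t-3\ell\,|\,u\text{ big})\leq\Pb(X^S\leq t)$ for all $t$. \epf

The next lemma is the key to this section. It says that deleting a set shifts $X$ by a nearly deterministic amount.

\begin{lemma}\label{lema6}
If $\ell\leq1$, then $D=X^S-X$ satisfies $\Var D\leq K\sqrt\ell\,(\E D+\Var X^S)$. Consequently, if $\ell$ is smaller than an absolute constant,
\begin{equation}\label{conc}
\Var D\leq K\sqrt\ell\,(\E D+\Var X).
\end{equation}
\end{lemma}

\pf{} Let $A_C$ be the event that $C$ is a small cluster of $\omega\setminus S$ whose vertices are big in $\omega$. Then
\begin{equation}\label{D}
D=\sum_{u\in S}w_u\one_{\{u\text{ big in }\omega\}}+\sum_Cw(C)\one_{A_C}.
\end{equation}
By Harris' inequality for $X^S$ and Lemma \ref{lema5} for $X$, we have $\E[D\,|\,u\text{ big}]\leq\E D+3\ell$.

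To treat $A_C$, first freeze the edges which make $C$ a cluster of $\omega\setminus S$. The event $A_C$ is increasing in the remaining edges, and $X^C$ does not depend on the frozen ones. Harris' inequality and Lemma \ref{lema5} give
\[
\E[X^S|A_C]\leq\E X^S+d_S(C),\qquad\E[X^C|A_C]\geq\E X^C-3\ell\geq\E X-3\ell .
\]
So $\E[X^S-X^C|A_C]\leq\E D+d_S(C)+3\ell$. For the remaining part $X^C-X$, we claim that
\begin{equation}\label{intact}
\sum_Cw(C)\one_{A_C}(X^C-X)\leq2\ell D .
\end{equation}
A vertex $x$ is counted in $X^C-X$ when it is big in $\omega$, and either lies in $C$ or is small in $\omega\setminus C$. On $A_C$, such a vertex is also counted in $D$. Grow a connected set from $x$ along open edges, adding each small cluster of $\omega\setminus S$ as a whole when it is first met. Stop as soon as the set contains $o$ or weighs at least $\ell$. Every $C$ for which $x$ is counted must meet this set, and the small clusters in the set weigh less than $2\ell$ in total. This proves (\ref{intact}).

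Multiplying (\ref{D}) by $D$ and taking expectations now gives
\[
\Var D\leq5\ell\,\E D+\sum_Cw(C)\Pb(A_C)\,d_S(C).
\]
In the last sum, the terms with $d_S(C)\leq\sqrt\ell$ contribute at most $\sqrt\ell\,\E D$. Since $w(C)\Pb(A_C)\leq\mu_S(C)$, the others contribute at most $K\sqrt\ell\,\Var X^S$, by Lemma \ref{lema4}. For (\ref{conc}), use $\Var X^S\leq2\Var X+2\Var D$. \epf

\pf{ of Theorem \ref{teo3}} By scaling, $\sigma=1$, and we may assume that $\ell$ is small. Put $Z=X-\E X$ and $\delta=\ell^{1/4}$. By Stein's method \cite[Lemma 2.4]{CGS}, it suffices to bound
\[
A=\E[Zg(Z)-g'(Z)]
\]
by $K\sqrt\delta$, for all $g$ such that $g$, $g'$ and the Lipschitz constant of $g'$ are bounded by $2$. Write $m(S)=\E X^S-\E X$. By (\ref{conc}),
\begin{equation}\label{close}
\|X^S-X-m(S)\|_2\leq K\delta(1+m(S)),\qquad|\Var X^S-1|\leq K\delta(1+m(S)).
\end{equation}

Consider the Markov chain $(S_t)_{t\geq0}$ which starts from $\emptyset$ and jumps from $S$ to $S\cup C$ at rate $\mu_S(C)$. Let $\mathcal{L}$ be its generator. Since $\mathcal{L}m(S)=\Var X^S\leq K(1+m(S))$, we have $\E\,m(S_t)\leq Kt$ for $t\leq1$. We compare the two functions
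\[
u(S)=\E g(X^S-\E X),\qquad\tilde u(S)=\E g(Z+m(S)).
\]
They agree at $\emptyset$, and $|u-\tilde u|\leq K\delta(1+m)$ by (\ref{close}). By (\ref{bias}) and (\ref{close}),
\[
\mathcal{L}u(S)=\E[Zg(Z+m(S))]+O\big(\delta(1+m(S))\big).
\]
Next, $\tilde u(S\cup C)-\tilde u(S)$ differs from $d_S(C)\,\E g'(Z+m(S))$ by at most $4d_S(C)(1\wedge d_S(C))$. Lemma \ref{lema4} with $x=\sqrt\ell$, together with (\ref{close}), gives
\[
\mathcal{L}\tilde u(S)=\E g'(Z+m(S))+O\big(\delta(1+m(S))\big).
\]
Therefore $\mathcal{L}(u-\tilde u)=A+O(\delta+m)$. Dynkin's formula on $[0,t]$ yields $t|A|\leq K(\delta+t^2)$ for $t\leq1$, and we take $t=\sqrt\delta$. \epf

\section{Proof of Theorem \ref{teo1}}\label{sec4}

Dividing the weights by $a_n$, we assume that $a_n=1$. For $0<\varepsilon<M$, inequality (\ref{var}) shows that $N=\Xi_n([\varepsilon,M])$ satisfies $\Var N\leq(KM/\varepsilon)\,\E N$. Under (A), $N$ is tight, so its mean and variance are bounded in $n$. In particular, $\Lambda_n\to\Lambda$ vaguely on $(0,\infty)$.

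The remaining point is that the small clusters are independent of the large ones.

\begin{lemma}\label{lema7}
Assume {\rm (A)}. Let $X_n$ be the weight of the small clusters for thresholds $\ell_n\to0$, and suppose that $\Var X_n$ is bounded. If $(X_n-\E X_n,\Xi_n)\Rightarrow(Z,\Xi)$, then $Z$ and $\Xi$ are independent.
\end{lemma}

\pf{} Fix $0<\varepsilon<M$, and take $n$ so large that $\ell=\ell_n<\varepsilon$. We omit the index $n$, and write $K'$ for constants that may depend on $\varepsilon$, $M$ and $\sup_n\E N$. Let $\mathcal{A}$ be the family of sets that avoid $o$ and have weight in $[\varepsilon,M]$. Let $N^S$ be the number of clusters of $\omega\setminus S$ in $\mathcal{A}$, and $\bar N(S)=\E N^S$.

Define a chain, with expectation $\hat\E$, by $S_0=\emptyset$ and $S_{i+1}=S_i\cup C_{i+1}$, where $C_{i+1}=C\in\mathcal{A}$ with probability $\pi_{S_i}(C)/\bar N(S_i)$. Put $W_k=\prod_{i<k}\bar N(S_i)$; the chain stops if a factor vanishes. Summing over ordered $k$-tuples of distinct clusters in $\mathcal{A}$, we have, for all bounded $g$ and $h$,
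\begin{equation}\label{palm}
\E\Big[g(X)\sum\prod_{i\leq k}h(w(C_i))\Big]=\hat\E\Big[W_k\prod_{i\leq k}h(w(C_i))\;\E g\big(X^{S_k}-w(S_k)\big)\Big].
\end{equation}

We first bound $W_k$. Fix $S$, and let $N_t$ count the clusters $C\in\mathcal{A}$ of $\omega\setminus S$ for which $\bar N(S\cup C)-\bar N(S)>t$. Then $\Cov(N_t,N^S)\geq t\,\E N_t$. By (\ref{cov}) and (\ref{var}),
\[
t\,\E N_t\leq K'\Big(j\,\E N_t+2^{-\gamma j}\sqrt{\E N_t\;\bar N(S)}\Big).
\]
For large $t$, the choice $j=\lfloor t/(2K')\rfloor$ gives $\E N_t\leq K'e^{-t/K'}\bar N(S)$. So the positive parts of the increments of $\bar N(S_i)$ have uniformly exponential conditional tails. It follows that all moments of $\max_{i<k}\bar N(S_i)$ are bounded in $n$, and that
\begin{equation}\label{mom}
\E[N(N-1)\cdots(N-k+1)]=\hat\E W_k\leq k!\,(K')^k .
\end{equation}

We next show that deleting a large cluster hardly affects the small ones. Put $e_S(C)=\E[X^{S\cup C}-w(C)-X^S]$ for $C\in\mathcal{A}$. The covariance of $X^S$ with the number of clusters in a subfamily of $\mathcal{A}$ is the sum of $\pi_S(C)e_S(C)$ over that subfamily. Split $\mathcal{A}$ according to the sign of $e_S$, and apply (\ref{cov}) with $j=\lceil\ell^{-1/4}\rceil$. This gives
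\[
\sum_{C\in\mathcal{A}}\pi_S(C)|e_S(C)|\leq K'\Big(\ell^{1/4}\bar N(S)+2^{-\gamma j}\sqrt{\bar N(S)\,\Var X^S}\Big).
\]
Moreover (\ref{conc}), applied in the network with $S$ deleted, gives
\[
\Var(X^{S\cup C}-X^S)\leq K\sqrt\ell\,\big(M+|e_S(C)|+\Var X^S\big).
\]
Let $\rho_k=\|X^{S_k}-w(S_k)-X\|_2$, which is a function of $S_k$, and fix $\eta>0$. The last two bounds show, by induction on $k$, that $\rho_k\to0$ in probability on the event $\{\min_{i<k}\bar N(S_i)\geq\eta\}$. Outside this event, $W_k\leq\eta(1+\max_{i<k}\bar N(S_i))^k$. The moment bounds then imply that $\hat\E[W_k(1\wedge\rho_k)]\to0$.

Now let $g$ be bounded and Lipschitz, and let $h\geq0$ be continuous with support in $[\varepsilon,M]$. Apply (\ref{palm}) to $g(\,\cdot-\E X)$, and let $n\to\infty$ using (\ref{mom}). We find that $g(Z)$ is uncorrelated with $\sum\prod_{i\leq k}h(x_i)$, where the sum runs over $k$-tuples of distinct atoms of $\Xi$. If $h$ is small enough, (\ref{mom}) allows us to divide by $k!$ and sum over $k$. So $g(Z)$ is uncorrelated with $\prod_x(1+h(x))$, the product over the atoms of $\Xi$.

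Therefore, for every continuous $f\geq0$ with compact support in $(0,\infty)$,
\[
\E[g(Z)e^{t\Xi(f)}]=\E g(Z)\,\E e^{t\Xi(f)}
\]
for all small $t>0$. By analyticity this holds also for $t=-1$, which proves independence. \epf

\pf{ of Theorem \ref{teo1}} For $\varepsilon<1$, set
\[
\Sigma_{n,\varepsilon}=\int_{[\varepsilon,\infty)}x\,\Xi_n(\dd x)-\int_{[\varepsilon,1)}x\,\Lambda_n(\dd x),
\]
and define $\Sigma_\varepsilon$ in the same way from $\Xi$ and $\Lambda$. If $\Lambda(\{\varepsilon\})=0$, then $(\Sigma_{n,\varepsilon},\Xi_n)\Rightarrow(\Sigma_\varepsilon,\Xi)$. Theorem \ref{teo2} and Fatou's lemma give
\[
\E(\Sigma_\varepsilon-\Sigma_{\varepsilon'})^2\leq K\int_{[\varepsilon,\varepsilon')}x^2\Lambda(\dd x),
\]
first for continuity points $\varepsilon<\varepsilon'$ of $\Lambda$, and then for all of them by approximation. By (B), $\int_{(0,1)}x^2\Lambda(\dd x)<\infty$, so $\Sigma_\varepsilon\to\Sigma$ in probability. We may thus choose $\ell_n\to0$ so slowly that $(\Sigma_{n,\ell_n},\Xi_n)\Rightarrow(\Sigma,\Xi)$.

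With $X_n$ the weight of the small clusters for the threshold $\ell_n$, we have the identity
\[
\Gamma_n-b_n=-(X_n-\E X_n)-\Sigma_{n,\ell_n}.
\]
By Theorem \ref{teo2}, $\sigma_n^2=\Var X_n\leq K\int_{(0,\ell_n)}x^2\Lambda_n(\dd x)$. So along a subsequence $\sigma_n\to\sigma$, where $\sigma$ satisfies (\ref{sig}). By Theorem \ref{teo3}, $X_n-\E X_n$ is within Wasserstein distance $K\ell_n^{1/8}\sigma_n^{7/8}\to0$ of $\sigma_n\mathcal{N}$. Since $\Sigma$ is a function of $\Xi$, the joint convergence follows from Lemma \ref{lema7}.

For the converse, take $\ell=1$. Under the assumptions, $X=w(V_n)-\Gamma_n-\int_{[1,\infty)}x\,\Xi_n(\dd x)$ is tight after centring. By Theorem \ref{teo3}, this is impossible if $\Var X\to\infty$ along a subsequence. So $\Var X$ is bounded, and (B) follows from (\ref{lower}). \epf

\section{Gaussian, stable and Luria--Delbr\"uck limits}\label{sec5}

We close with two consequences. The first requires no root and no moment condition.

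\begin{corollary}\label{cor1}
For any sequence of networks, let $\Gamma_n^{(1)}\geq\Gamma_n^{(2)}$ be the two largest cluster weights. Suppose that $\Gamma_n^{(2)}/a_n\to0$ in probability. Then, for any constants $b_n'$, every limit in law of $(\Gamma_n^{(1)}-b_n')/a_n$ is Gaussian or constant.
\end{corollary}

\pf{} Add an isolated root of weight $0$, and choose $\ell_n=o(a_n)$ with $\Pb(\Gamma_n^{(2)}<\ell_n)\to1$. With probability tending to $1$, $\Gamma_n^{(1)}$ is within $\ell_n$ of $w(V_n)-X_n$. By Theorem \ref{teo3}, tightness forces $\Var X_n=O(a_n^2)$, and the same theorem then identifies the limit. \epf

\begin{corollary}\label{cor2}
Assume that {\rm (A)} holds and that $\Xi$ is a Poisson measure.
\begin{itemize}
\item[i)] Under {\rm (B)}, every limit in law of $(b_n-\Gamma_n)/a_n$ is infinitely divisible with L\'evy measure $\Lambda$.
\item[ii)] Suppose that $\Lambda(\dd x)=\kappa x^{-1-\alpha}\dd x$ with $\kappa>0$ and $0<\alpha<2$, and that $x^\alpha\Lambda_n([x,1))$ is bounded uniformly in $n$ and $x\in(0,1)$. Then $(\Gamma_n-b_n)/a_n$ converges in law to a completely asymmetric $\alpha$-stable variable. For $\alpha=1$,
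\[
\frac{\Gamma_n-b_n}{a_n}\Rightarrow-\kappa\,(\mathcal{Z}+\ln\kappa+1-\gamma_{\rm E}),
\]
where $\gamma_{\rm E}$ is Euler's constant.
\end{itemize}
\end{corollary}

\pf{} Part i) is Theorem \ref{teo1} together with the L\'evy--Khintchine formula. In ii), we have $\int_{(0,\varepsilon)}x^2\Lambda_n(\dd x)=O(\varepsilon^{2-\alpha})$ uniformly in $n$. So (B) holds, and $\sigma=0$ by (\ref{sig}). For $\alpha=1$, we use
\[
\int_0^\infty(e^{i\theta x}-1-i\theta x\one_{\{x<1\}})\,x^{-2}\,\dd x=-\frac\pi2|\theta|-i\theta\ln|\theta|+i\theta(1-\gamma_{\rm E}).
\]
\epf

The moment bound in ii) is easy to check in the setting of \cite{Be4, Ber, BCH}. Consider a tree with $n$ vertices of unit weight in which, for every $k$, at most $O(n/k)$ edges have $k$ or more vertices below them. Take $p_n=1-c/\ln n$ and $a_n=n/\ln n$. Every cluster other than $C_o$ hangs below a closed edge, so $\Lambda_n([x,\infty))=O(1/x)$. For such trees, a Poisson limit with intensity $\kappa x^{-2}\dd x$ for the next largest clusters therefore forces the Luria--Delbr\"uck law for the giant cluster.

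For random graphs, our results apply conditionally on the graph. They identify the centring $b_n$ as a truncated first moment but do not evaluate it. Explicit expansions, such as those in \cite{Ber, BCH}, still require a computation in each model.

\end{document}
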